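\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WN}{W^{2,p}_{m,\mathcal N}}

\title{An elementary approach to singular parabolic problems in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Metafune, Negro and Spina on generation, domain and maximal regularity for
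\[
\LL=\Delta_x+2a\cdot\nabla_xD_y+D_{yy}+\frac cyD_y
\]
in weighted $L^p$ spaces on the half-space, with their full range of weights and their angle of analyticity. The proof rests on one ordinary differential equation, Hardy's inequality and the scalar Marcinkiewicz multiplier theorem. It uses neither heat kernels nor $\mathcal R$-boundedness.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the $L^p$ theory of the operators
\begin{equation}\label{defL}
\LL=\Delta_x+2a\cdot\nabla_xD_y+B_y,\qquad B_y=D_{yy}+\frac cyD_y,
\end{equation}
and $D_t-\LL$ in $\R^{N+1}_+=\R^N\times(0,\infty)$, with a Neumann condition on the boundary. The spaces are $L^p_m=L^p(\R^{N+1}_+;y^mdx\,dy)$, and we assume that
\begin{equation}\label{hyp}
1<p<\infty,\qquad 0<\frac{m+1}p<c+1,\qquad a\in\R^N,\quad |a|<1.
\end{equation}

For $a=0$, $\LL$ is the extension operator of Caffarelli and Silvestre \cite{CS}. It is then a sum of two commuting operators, and it was treated in \cite{MNS-Caf}. Related estimates for variable coefficients and real spectral parameter are due to Dong and Phan \cite{DP1,DP2}.

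The general case is the main result of Metafune, Negro and Spina \cite[Theorem 7.7]{MNS}. They showed that $\LL$ generates in $L^p_m$ an analytic semigroup of angle $\frac\pi2-\omega_a$, where
\[
\omega_a=\arctan\frac{|a|}{\sqrt{1-|a|^2}},
\]
that the semigroup has maximal regularity, and that the domain is the natural weighted Sobolev space. Their proof starts from the heat kernel of $B_y$. It derives Gaussian bounds at complex times for the heat kernel of $B_y+ibD_y$ and for its gradient, deduces the $\mathcal R$-boundedness of several operator-valued multipliers, and extrapolates from an $L^2$ theory. The same method was later applied to more degenerate operators \cite{MNS-Deg}, and the kernel bounds of \cite{NS} build on the theorem. We know of no simpler proof in the literature.

We obtain the whole theorem (Theorem \ref{main} below) from the single inequality
\begin{equation}\label{intro-est}
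\|\lambda u\|_{L^p_m}+\|D^2u\|_{L^p_m}+\|y^{-1}D_yu\|_{L^p_m}\le C\|(\lambda-\LL)u\|_{L^p_m}.
\end{equation}
Here $\lambda$ is either a complex number in a sector or the operator $s+D_t$, $s>0$, and one argument covers both cases.

The idea is that the term $y^{-1}D_yu$ is not given by a singular integral. As in \cite{MNS}, we take the Fourier transform in $x$ and get an ordinary differential equation in $y$. Let $G$ be its Green function and $k=(|\lambda|+|\xi|^2)^{1/2}$. A short energy argument gives
\[
\frac{k^2}{1+ky}\,|G(y,\rho)|+\frac1y\,|D_yG(y,\rho)|\le C\,\frac{\rho^c}{(y\vee\rho)^{c+1}} .
\]
The right hand side is independent of $(\lambda,\xi)$, and it is the kernel of Hardy's inequality. Since the bound persists for slightly complex $\xi$, scalar multipliers suffice to control $y^{-1}D_yu$ and the part of $u$ where $ky\lesssim1$. The part where $ky\gtrsim1$ does not see the boundary, so the constant coefficient estimate in the whole space applies to it.

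Each of these devices has a history. Splitting a half-space problem into a whole-space part and a non-singular kernel is classical, see \cite{ADN,DHP}. So is treating a power weight as a non-singular error \cite{Stein}, and reducing weighted estimates to a bound on lower order terms \cite{Krylov}. Hardy's inequality is used for $y^{-1}D_yu$ in \cite{DP1}, in the opposite order: there this term is estimated by the other derivatives. Inequality \eqref{SV} is of Saint-Venant type \cite{Toupin}. What we add is the bound on $G$ and the way these devices are combined. No result of \cite{MNS} or of its companion papers is used. In turn, we do not recover their heat kernel bounds, which are not part of the theorem.

\medskip
Section 2 lists the classical results we use, and Section 3 deals with the Sobolev spaces. The Green function is estimated in Section 4 and turned into $L^p$ bounds in Section 5. Section 6 contains the proofs of \eqref{intro-est} and of the main theorem. Section 7 covers general matrices and oblique boundary conditions.

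\bigskip
\noindent\textbf{Notation.} We write $\|\cdot\|_{m,p}$ for the norm of $L^p_m$ and $\|\cdot\|_p$ for unweighted norms. $D^2u$ is the Hessian in $(x,y)$; if $N=0$, the variables $x,\xi$ are omitted. We set $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$ and $y\vee\rho=\max\{y,\rho\}$, and $f\simeq g$ means $C^{-1}g\le f\le Cg$. Condition \eqref{hyp} is in force up to the end of Section 6. It implies $m>-1$ and $c>-1$.

\section{Scalar harmonic analysis}

We need the Marcinkiewicz theorem in the following form, see \cite[Section 6.2]{Grafakos}.

\begin{teo}\label{Marc}
Let $b\in C^n((\R\setminus\{0\})^n)$ satisfy $|\eta^\alpha D^\alpha b(\eta)|\le M$ for all $\alpha\in\{0,1\}^n$. Then $\FF^{-1}b\FF$ is bounded in $L^p(\R^n)$, with norm at most $C(n,p)M$.
\end{teo}

Let $A=\Delta_x+2a\cdot\nabla_xD_y+D_{yy}$ and $\theta<\pi$. For $\lambda\in\Sigma_\theta$ the symbol of $\lambda-A$ has modulus comparable to $|\lambda|+|\xi|^2+\eta^2$. Theorem \ref{Marc} therefore gives the familiar whole-space estimate
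\begin{equation}\label{whole}
\|\lambda U\|_p+\|D^2U\|_p\le C\|(\lambda-A)U\|_p,\qquad U\in W^{2,p}(\R^{N+1}).
\end{equation}
It also gives \eqref{whole} for $U=U(t,x,y)\in W^{2,p}(\R^{N+2})$, with $s+D_t$, $s>0$, in place of $\lambda$. The constant does not depend on $\lambda\in\Sigma_\theta$ or on $s$.

The restriction on $m$ in \eqref{hyp} comes from Hardy's inequality.

\begin{lem}\label{Hardy}
The integral operator with kernel $H(y,\rho)=\rho^c(y\vee\rho)^{-c-1}$, with respect to $d\rho$, is bounded in $L^p(\R_+;y^mdy)$.
\end{lem}
{\sc Proof.} The operator is $h\mapsto\int_0^\infty H(1,r)h(r\,\cdot)\,dr$. By Minkowski's inequality its norm is at most
\[
\int_0^1r^{c-\frac{m+1}p}\,dr+\int_1^\infty r^{-1-\frac{m+1}p}\,dr,
\]
which is finite by \eqref{hyp}.\qed

Finally, let $L$ generate an analytic semigroup in a Banach space $X$. The semigroup has \emph{maximal regularity} if, for $T<\infty$ and $f\in L^q(0,T;X)$, the function $\int_0^te^{(t-r)L}f(r)\,dr$ belongs to $W^{1,q}(0,T;X)\cap L^q(0,T;D(L))$. If this holds for one $q\in(1,\infty)$, then it holds for all of them \cite{Dore}.

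\section{Weighted Sobolev spaces}

Let $W^{2,p}_m$ consist of the functions that belong to $L^p_m$ together with their weak derivatives of first and second order. The domain of $\LL$ will be the Banach space
\[
\WN=\{u\in W^{2,p}_m:\ y^{-1}D_yu\in L^p_m\},
\]
with its natural norm. Let $\DD$ be the set of functions in $C_c^\infty([0,\infty))$ that are constant near $0$. The following facts are known \cite{MNS-Sob}; we prove them to keep the paper self-contained.

\begin{lem}\label{Sob}
\begin{itemize}
\item[(i)] The norm of $\WN$ is equivalent to $\|u\|_{m,p}+\|D^2u\|_{m,p}+\|y^{-1}D_yu\|_{m,p}$.
\item[(ii)] $C_c^\infty(\R^N)\otimes\DD$ is dense in $\WN$.
\end{itemize}
\end{lem}
{\sc Proof.} (i) For a coordinate vector $e$ we have
\[
D_eu=u(\cdot+e)-u-\int_0^1(1-r)D_{ee}u(\cdot+re)\,dr.
\]
This controls $\nabla_xu$. It also controls $D_yu$ on $\{y\ge1\}$, where $(y+r)^m\simeq y^m$. On $\{y<1\}$ we use $|D_yu|\le|y^{-1}D_yu|$.

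(ii) Fix $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$. Multiplying by $\zeta(|x|/n)\zeta(y/n)$ and mollifying in $x$, we may assume that $u$ has bounded support and that $v=D_yu$ satisfies
\[
[v]:=\sum_{|\alpha|\le2}\|D_x^\alpha v\|_{m,p}+\|D_yv\|_{m,p}+\|y^{-1}v\|_{m,p}<\infty.
\]
Then $u=Iv$, where $Iv(x,y)=-\int_y^\infty v(x,\rho)\,d\rho$. Since $H(y,\rho)=1/\rho$ for $\rho>y$, Lemma \ref{Hardy} gives $\|Iw\|_{\WN}\le C_R[w]$ whenever $w=0$ for $y>R$. Moreover $I$ maps $C_c^\infty(\R^N)\otimes C_c^\infty(0,\infty)$ into $C_c^\infty(\R^N)\otimes\DD$. So it suffices to approximate $v$ in the norm $[\,\cdot\,]$ by elements of the former space with uniformly bounded supports.

The functions $(1-\zeta(ny))v$ tend to $v$ in this norm, by dominated convergence, because $|n\zeta'(ny)|\le Cy^{-1}\mathbf 1_{\{y<2/n\}}$. They have compact support in the open half-space. We mollify them and then approximate in $C^2$ by sums of products supported in a fixed compact subset of $\R^{N+1}_+$.\qed

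\section{The one-dimensional operator $B_y+2i\beta D_y$}

For $(\lambda,\xi)\in\C\times\C^N$ we set
\[
k=(|\lambda|+|\xi|^2)^{1/2},\qquad \beta=\sum_ja_j\xi_j,\qquad \nu=\Big(\lambda+\sum_j\xi_j^2\Big)^{1/2},\quad\Rp\nu\ge0,
\]
so that $|\beta|,|\nu|\le k$. After a Fourier transform in $x$, the equation $\lambda u-\LL u=f$ becomes
\begin{equation}\label{ode}
\nu^2u-2i\beta u'-B_yu=f,\qquad y>0.
\end{equation}
We study \eqref{ode} for $(\lambda,\xi)$ in the open set
\[
\Omega_\eps=\{(\lambda,\xi)\in\C\times\C^N:\ \Rp\nu-|\beta|>4\eps k,\ \ |\Ip\beta|<\eps k\},\qquad\eps>0.
\]
On this set $\nu$ is holomorphic and $\Rp\nu\simeq k$. In this section constants depend only on $c$ and $\eps$.

The homogeneous equation has the solution $\phi(y)=\sum_{n\ge0}\phi_ny^n$, where
\[
\phi_0=1,\qquad\phi_1=0,\qquad (n+1)(n+c)\phi_{n+1}=\nu^2\phi_{n-1}-2i\beta n\phi_n\quad(n\ge1).
\]
The recursion shows that $\phi$ is an entire function of $(y,\nu,\beta)$.

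\begin{lem}\label{phi}
If $(\lambda,\xi)\in\Omega_\eps$, then $\phi$ has no zeros in $[0,\infty)$ and
\[
\left|\frac{\phi'(y)}{\phi(y)}\right|\le C\frac{k^2y}{1+ky},\qquad
\left|\frac{\phi(\rho)}{\phi(y)}\right|\le Ce^{-3\eps k(y-\rho)},\qquad0\le\rho\le y.
\]
\end{lem}
{\sc Proof.} Passing to $\phi(y/k)$, we may assume $k=1$. It is then enough to prove the statement, with $k=1$, for all $(\nu,\beta)$ in the compact set $K=\{|\nu|\le1,\ \Rp\nu-|\beta|\ge4\eps\}$. Put
\[
E=|\phi'|^2+|\nu\phi|^2,\qquad J(y)=\int_0^yE(\rho)\rho^c\,d\rho .
\]
The equation gives $(y^c\phi'\bar\phi)'=y^c(|\phi'|^2+\nu^2|\phi|^2-2i\beta\phi'\bar\phi)$. Since $2|\nu\phi\phi'|\le E$, it follows that
\[
\Rp\big(\bar\nu\,(y^c\phi'\bar\phi)'\big)\ge(\Rp\nu-|\beta|)\,y^cE\ge4\eps J'.
\]
Integrating from $0$ we obtain
\begin{equation}\label{SV}
4\eps J\le y^c|\nu\phi\phi'|\le\tfrac12J'.
\end{equation}
As $J(y)>0$ for $y>0$, the function $\phi$ does not vanish, and $e^{-8\eps y}J(y)$ is increasing. By compactness of $[0,1]\times K$ and $\phi'(0)=0$, we have $|\phi|\simeq1$ and $|\phi'|\le Cy$ on $[0,1]$. Hence it remains to consider $1\le\rho\le y$.

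On $[\frac12,\infty)$ the equation has bounded coefficients, so $J'=y^cE$ satisfies $|J''|\le CJ'$. Therefore $J'(y)\le C\int_{y-1/2}^yJ'\le CJ(y)$ for $y\ge1$, and the three terms in \eqref{SV} are comparable on $[1,\infty)$. In particular $E\le C|\phi\phi'|$ there, which gives $|\phi'|\simeq|\phi|$ and then $J\simeq y^c|\phi|^2$. This proves the first bound. The second follows from
\[
\left|\frac{\phi(\rho)}{\phi(y)}\right|^2\le C\Big(\frac y\rho\Big)^c\frac{J(\rho)}{J(y)}\le C(1+y-\rho)^{|c|}e^{-8\eps(y-\rho)}\le Ce^{-6\eps(y-\rho)}.
\]
\qed

Reduction of order now leads to the Green function
\[
G(y,\rho)=\int_{y\vee\rho}^\infty\frac{\phi(y)\phi(\rho)}{\phi(r)^2}\,e^{2i\beta(\rho-r)}\Big(\frac\rho r\Big)^cdr .
\]

\begin{prop}\label{Green}
\begin{itemize}
\item[(i)] For $y\ne\rho$, $G$ and $D_yG$ are holomorphic in $(\lambda,\xi)\in\Omega_\eps$ and
\begin{equation}\label{key}
\frac{k^2}{1+ky}\,|G(y,\rho)|+\frac1y\,|D_yG(y,\rho)|\le C\,H(y,\rho)\,e^{-\eps k|y-\rho|/2}.
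\end{equation}
\item[(ii)] If $u\in\DD$ and $f$ is given by \eqref{ode}, then
\[
u(y)=\int_0^\infty G(y,\rho)f(\rho)\,d\rho,\qquad u'(y)=\int_0^\infty D_yG(y,\rho)f(\rho)\,d\rho .
\]
Conversely, for $f\in C_c^\infty(0,\infty)$ these formulas define a solution of \eqref{ode} and its derivative.
\end{itemize}
\end{prop}
{\sc Proof.} (i) Let $\ell=y\vee\rho$. For $r\ge\ell$ we have $|e^{2i\beta(\rho-r)}|\le e^{2\eps k(r-\rho)}$ and, since $c>-1$, $(\ell/r)^c\le r/\ell$. By Lemma \ref{phi} the integrand defining $G$ is bounded in modulus by
\[
Ce^{-\eps k(2r-y-\rho)}\Big(\frac\rho r\Big)^c\le C\,H(y,\rho)\,e^{-\eps k|y-\rho|}\;r\,e^{-2\eps k(r-\ell)}.
\]
This gives the holomorphy of $G$. It also gives the bound for $G$, because
\[
\int_\ell^\infty re^{-2\eps k(r-\ell)}\,dr\le C\,\frac{1+k\ell}{k^2}\le C\,\frac{1+ky}{k^2}\,(1+k|y-\rho|).
\]
The claims on $D_yG$ follow from Lemma \ref{phi} and the identity
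\[
D_yG(y,\rho)=\frac{\phi'(y)}{\phi(y)}\,G(y,\rho)-\mathbf 1_{\{\rho<y\}}\frac{\phi(\rho)}{\phi(y)}\,e^{2i\beta(\rho-y)}\Big(\frac\rho y\Big)^c.
\]

(ii) Equation \eqref{ode} is equivalent to
\[
\big(y^ce^{2i\beta y}\phi^2\,(u/\phi)'\big)'=-y^ce^{2i\beta y}\phi f.
\]
If $u\in\DD$, the expression in the outer brackets is $O(y^{c+1})$ as $y\to0$. Integrating first from $0$ and then from $\infty$ we get
\[
u(y)=\phi(y)\int_y^\infty\frac{1}{\phi(r)^2}\int_0^r\phi(\rho)\,e^{2i\beta(\rho-r)}\Big(\frac\rho r\Big)^cf(\rho)\,d\rho\,dr.
\]
Conversely, this expression solves \eqref{ode} when $f\in C_c^\infty(0,\infty)$. In both cases the double integral converges absolutely, by the proof of (i). Fubini's theorem, applied to this identity and to its derivative, gives the two formulas.\qed

\section{Multipliers}

Fix $\theta\in(\frac\pi2,\pi-\omega_a)$. From now on constants may depend on $N,p,m,c,a,\theta$. We treat two cases at once.
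\begin{itemize}
\item[(E)] $\lambda\in\Sigma_\theta$ is fixed, $\FF u=\hat u$ is the Fourier transform in $x$, and the \emph{test functions} are the elements of $C_c^\infty(\R^N)\otimes\DD$.
\item[(P)] $s>0$ is fixed, $\FF u=\hat u$ is the Fourier transform in $(t,x)$, and $\lambda$ denotes both the operator $s+D_t$ and its symbol $s+i\tau\in\Sigma_\theta$. The test functions are the elements of $C_c^\infty(\R)\otimes C_c^\infty(\R^N)\otimes\DD$, and all norms include integration over $t\in\R$.
\end{itemize}
Unless we say otherwise, constants are independent of $\lambda$ and $s$. The next lemma explains the angle $\omega_a$.

\begin{lem}\label{mult}
There is $\eps>0$ such that $\Sigma_\theta\times\R^N\subset\Omega_\eps$ and the following holds. If $b$ is holomorphic in $\Omega_\eps$ and $|b|\le M$, then $\FF^{-1}b\FF$ has norm at most $CM$, in $L^p(\R^N)$ in case (E) and in $L^p(\R^{1+N})$ in case (P).
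\end{lem}
{\sc Proof.} We claim that $\Rp\nu>|\beta|$ on the compact set $Z=\{(\lambda,\xi)\in\overline{\Sigma_\theta}\times\R^N:k=1\}$. Otherwise, at some point of $Z$ we have $\nu=\nu_1+i\nu_2$ with $0\le\nu_1\le|a||\xi|$. Then $\lambda=\nu^2-|\xi|^2$ satisfies
\[
-\Rp\lambda\ge(1-|a|^2)|\xi|^2+\nu_2^2\ge2\sqrt{1-|a|^2}\,|\xi||\nu_2|,\qquad|\Ip\lambda|\le2|a||\xi||\nu_2|.
\]
Thus $\Rp\lambda\le0$ and $|\Ip\lambda|\le|\Rp\lambda|\tan\omega_a$. Since $\theta<\pi-\omega_a$, this forces $\lambda=0$ and then $\xi=0$, contradicting $k=1$.

By compactness there are $\eps,\delta>0$ such that $\Omega_\eps$ contains the closed polydisc of radius $\delta$ around each point of $Z$. The set $\Omega_\eps$ is invariant under $(\lambda,\xi)\mapsto(r^2\lambda,r\xi)$, $r>0$. So around each point of $\Sigma_\theta\times\R^N$ it contains the polydisc of radii $\delta k^2$ in $\lambda$ and $\delta k$ in each $\xi_j$. At such points Cauchy's inequalities give
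\[
|D_\lambda^jD_\xi^\alpha b|\le CMk^{-2j-|\alpha|},\qquad j\in\{0,1\},\quad\alpha\in\{0,1\}^N.
\]
As $|\tau|\le k^2$ and $|\xi_j|\le k$, Theorem \ref{Marc} applies.\qed

We fix this $\eps$. A \emph{symbol} is a continuous function on $\Omega_\eps\times(0,\infty)$ that is holomorphic in $(\lambda,\xi)$. Applying the lemma for each $y$, we see that a bounded symbol acts boundedly in $L^p_m$.

Given a test function $u$, we call \emph{remainder} any function
\[
w=\FF^{-1}(b_0\hat u+b_1D_y\hat u),\qquad\text{where $b_0,b_1$ are symbols with}\quad|b_0|\le\frac{Ck^2}{1+ky},\quad|b_1|\le\frac Cy.
\]

\begin{prop}\label{rem}
Let $u$ be a test function and $f=(\lambda-\LL)u$. Then every remainder satisfies $\|w\|_{m,p}\le C\|f\|_{m,p}$.
\end{prop}
{\sc Proof.} As a function of $y$, $\hat u$ lies in $\DD$ and solves \eqref{ode} with right hand side $\hat f$. By Proposition \ref{Green},
\[
\hat w(\cdot,y)=\int_0^\infty(b_0G+b_1D_yG)(y,\rho)\,\hat f(\cdot,\rho)\,d\rho ,
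\]
and for fixed $y\neq\rho$ the kernel is holomorphic in $\Omega_\eps$ and bounded by $CH(y,\rho)$. The function $\hat f$ decreases rapidly in the Fourier variables, uniformly in $\rho$, and vanishes for large $\rho$. So we may apply $\FF^{-1}$ under the integral. Minkowski's inequality and Lemma \ref{mult} give
\[
\|w(\cdot,y)\|_p\le C\int_0^\infty H(y,\rho)\,\|f(\cdot,\rho)\|_p\,d\rho,
\]
and Lemma \ref{Hardy} concludes the proof.\qed

\section{Domain and maximal regularity}

We first prove the a priori estimate.

\begin{prop}\label{apriori}
In both cases (E) and (P), every test function $u$ satisfies
\begin{equation}\label{est}
\|\lambda u\|_{m,p}+\|D^2u\|_{m,p}+\|y^{-1}D_yu\|_{m,p}\le C\|(\lambda-\LL)u\|_{m,p}.
\end{equation}
\end{prop}
{\sc Proof.} Let $f=(\lambda-\LL)u$. The term $y^{-1}D_yu$ is a remainder, so Proposition \ref{rem} bounds it. For the other terms we introduce
\[
\sigma=\frac mp,\qquad\chi=\Big(\frac{y\nu}{1+y\nu}\Big)^2,\qquad\psi=y^\sigma\chi .
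\]
Here $\chi$ cuts off the region $ky\lesssim1$, and multiplication by $y^\sigma$ is an isometry from $L^p_m$ onto $L^p$. Since $|1+y\nu|\simeq1+ky$ in $\Omega_\eps$,
\begin{equation}\label{cut}
|1-\chi|\le\frac C{1+ky},\qquad y^{-\sigma}|D_y^j\psi|\le C\,\frac{k^2y^{2-j}}{(1+ky)^2},\quad j=0,1,2.
\end{equation}

Define $U=\FF^{-1}(\psi\hat u)$ for $y>0$ and $U=0$ for $y\le0$. For $y>0$ we have $U=y^{\sigma+2}V$, where $V$ is smooth up to $y=0$, is a Schwartz function of the other variables, and vanishes for large $y$. As $\sigma>-1/p$, both $U$ and $D_yU$ vanish at $y=0$, and $U$ belongs to $W^{2,p}$ of the whole space. For $y>0$, equation \eqref{ode} gives
\[
y^{-\sigma}\FF\big((\lambda-A)U\big)=\chi\hat f+y^{-\sigma}\Big(\frac cy\psi-2\psi'\Big)D_y\hat u-y^{-\sigma}(2i\beta\psi'+\psi'')\,\hat u .
\]
By \eqref{cut}, $\chi$ is a bounded symbol and the last two terms define a remainder. Hence $\|(\lambda-A)U\|_p\le C\|f\|_{m,p}$, and \eqref{whole} yields
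\[
\|y^{-\sigma}PU\|_{m,p}=\|PU\|_p\le C\|f\|_{m,p}\qquad\text{for }P=\lambda,\ D_{x_ix_j},\ D_{x_jy}.
\]
For these three operators the Fourier transform of $Pu-y^{-\sigma}PU$ is, respectively,
\[
\lambda(1-\chi)\hat u,\qquad-\xi_i\xi_j(1-\chi)\hat u,\qquad i\xi_j(1-\chi)D_y\hat u-i\xi_jy^{-\sigma}\psi'\hat u .
\]
By \eqref{cut}, each difference is a remainder. Therefore $\|Pu\|_{m,p}\le C\|f\|_{m,p}$. The last term, $D_{yy}u$, is bounded by means of the equation $\lambda u-\LL u=f$.\qed

We can now prove the main result.

\begin{teo}\label{main}
Assume \eqref{hyp}. The operator $\LL$ with domain $\WN$ generates in $L^p_m$ an analytic semigroup $\{e^{z\LL}:z\in\Sigma_{\frac\pi2-\omega_a}\}$, which is bounded in $\Sigma_{\frac\pi2-\omega}$ for every $\omega\in(\omega_a,\frac\pi2)$. The semigroup has maximal regularity, and $C_c^\infty(\R^N)\otimes\DD$ is a core for $\LL$.
\end{teo}
{\sc Proof.} \emph{Generation.} Let $\lambda\in\Sigma_\theta$. By Lemma \ref{Sob}, \eqref{est} holds for all $u\in\WN$, and the bounded operator $\lambda-\LL:\WN\to L^p_m$ is injective with closed range.

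We show that the range contains every $f=f_1(x)f_2(y)$ with $\hat f_1\in C_c^\infty(\R^N)$ and $f_2\in C_c^\infty(0,\infty)$. These functions span a dense subspace of $L^p_m$. Set
\[
h(\xi,y)=\int_0^\infty G(y,\rho)f_2(\rho)\,d\rho,\qquad u=\FF^{-1}(\hat f_1h).
\]
We use \eqref{key}, the inequality $H(y,\rho)\le1/\rho$, and \eqref{ode}. They show that, in a complex neighbourhood of the support of $\hat f_1$, the functions $h$, $D_yh$, $y^{-1}D_yh$ and $D_{yy}h$ are holomorphic in $\xi$ and $O(e^{-\delta y})$ for some $\delta>0$. Here the constants depend on $\lambda$ and $f$. By Cauchy's inequalities the same bound holds for their $\xi$-derivatives on that support. Hence $u$, $\nabla u$, $D^2u$ and $y^{-1}D_yu$ are $O((1+|x|)^{-N-1}e^{-\delta y})$. Since $m>-1$, $u\in\WN$, and $\lambda u-\LL u=f$ by Proposition \ref{Green}(ii).

Thus $\lambda-\LL$ is an isomorphism from $\WN$ onto $L^p_m$, and $\|\lambda(\lambda-\LL)^{-1}\|\le C$ in $\Sigma_\theta$ by \eqref{est}. As $\LL$ is densely defined and $\theta<\pi-\omega_a$ is arbitrary, the generation statement follows from the standard theory of sectorial operators \cite[Section II.4.a]{EN}. The graph norm is equivalent to the norm of $\WN$, so Lemma \ref{Sob}(ii) gives the core.

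\emph{Maximal regularity.} By Lemma \ref{Sob}(ii), the test functions of case (P) are dense in $W^{1,p}(\R;\WN)$, so \eqref{est} holds in this space. Let $f\in C_c^\infty((0,\infty);\WN)$, extended by zero for $t\le0$, and set
\[
u_s(t)=\int_0^\infty e^{-sr}e^{r\LL}f(t-r)\,dr,\qquad s\ge0.
\]
The semigroup is bounded in $\WN=D(\LL)$. Hence, for $s>0$, $u_s\in W^{1,p}(\R;\WN)$ and $(s+D_t-\LL)u_s=f$. By \eqref{est}, $\|\LL u_s\|_{m,p}\le C\|f\|_{m,p}$ with $C$ independent of $s$. We let $s\to0$, apply Fatou's lemma and use $D_tu_0=\LL u_0+f$ to get
\[
\|D_tu_0\|_{L^p(\R_+;L^p_m)}+\|\LL u_0\|_{L^p(\R_+;L^p_m)}\le C\|f\|_{L^p(\R_+;L^p_m)}.
\]
By density this is maximal regularity for $q=p$, and hence for every $q\in(1,\infty)$.\qed

\begin{cor}
Under \eqref{hyp}, $\|D^2u\|_{m,p}+\|y^{-1}D_yu\|_{m,p}\le C\|\LL u\|_{m,p}$ for all $u\in\WN$.
\end{cor}
{\sc Proof.} Let $\lambda\to0^+$ in \eqref{est}.\qed

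\begin{os}
{\rm Theorem \ref{main} is \cite[Theorem 7.7]{MNS}, up to two points of presentation.

(i) There, $\omega$ is written as $\theta_\delta=\arctan\big(|a|/\sqrt{\delta^2-|a|^2}\big)$ with $|a|\le\delta<1$. For $a\ne0$ these are exactly the angles in $(\omega_a,\frac\pi2]$. For $a=0$ the formula degenerates and must be read as any positive angle, since for $p\ne2$ even the heat semigroup is unbounded in $\Sigma_{\pi/2}$.

(ii) There, the generator is constructed by extrapolation from a form in $L^2_c$, and is then shown to be the differential operator \eqref{defL} on $\WN$. We define it as that operator from the start.}
\end{os}

\section{General matrices and oblique boundary conditions}

The remaining operators of \cite{MNS} reduce to \eqref{defL} by the changes of variables of \cite[Section 8]{MNS}. Let $Q=(q_{ij})$ be a real, symmetric, positive definite matrix of order $N+1$, and let $\gamma=q_{N+1,N+1}$. Let $v=(d,c)\in\R^N\times\R$ with $c\ne0$ or $v=0$. We set
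\[
W^{2,p}_{m,v}=\{u\in W^{2,p}_m:\ y^{-1}v\cdot\nabla u\in L^p_m\}\quad\text{if }c\neq0,\qquad W^{2,p}_{m,0}=\WN .
\]

\begin{teo}
Let $1<p<\infty$ and $0<\frac{m+1}p<\frac c\gamma+1$. The operator
\[
\LL=\operatorname{Tr}(QD^2)+\frac{v\cdot\nabla}y,\qquad D(\LL)=W^{2,p}_{m,v},
\]
generates in $L^p_m$ a bounded analytic semigroup with maximal regularity. In particular, if $1<q<\infty$, $0<T<\infty$, $u_0\in W^{2,p}_{m,v}$ and $f\in L^q(0,T;L^p_m)$, then the problem $D_tu-\LL u=f$, $u(0)=u_0$, has exactly one solution in $W^{1,q}(0,T;L^p_m)\cap L^q(0,T;W^{2,p}_{m,v})$.
\end{teo}
{\sc Proof.} If $c\ne0$, write $u(x,y)=\tilde u(x-\frac ycd,\,y)$. This substitution is an isometry of $L^p_m$, and it turns $v\cdot\nabla u$ into $cD_y\tilde u$ and $W^{2,p}_{m,v}$ into $\WN$. It replaces $Q$ by a congruent matrix with the same entry $\gamma$. So we may assume $d=0$.

A linear change of $x$ alone turns the upper left $N\times N$ block of $Q$ into $\gamma$ times the identity. Then $\gamma^{-1}\LL$ has the form \eqref{defL} with $c/\gamma$ in place of $c$, and $|a|<1$ because the matrix is still positive definite. Theorem \ref{main} applies. The solution of the Cauchy problem is $e^{t\LL}u_0+\int_0^te^{(t-r)\LL}f(r)\,dr$, and it is unique because every solution in the stated class is given by this formula.\qed

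\end{document}
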